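# K-theoretic quasimap wall-crossing from Serre vanishing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the K-theoretic quasimap wall-crossing formula of Zhang and Zhou, for all GIT targets, in all genera and with twistings. It uses no master space. The two chambers are open in one Artin stack. After a large positive or negative twist by the divisor of rational tails, the cohomology of this stack is that of one chamber, and changing the twist amounts to adding markings. For orbifold targets the formula as originally printed omits some terms. We restore them and show by example that they are needed.

## 1. Introduction

**Previous results.** Ciocan-Fontanine and Kim conjectured the cohomological wall-crossing formula for ε-stable quasimaps. Special cases were proved in [CK1, CK2, CCK, CJR], and Zhou [Z] proved it in general. In K-theory, Tseng and You [TY] treated genus zero for targets with a good torus action.

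The general K-theoretic formula is due to Zhang and Zhou [ZZ, Theorem 1.1], and theirs is the only proof we know. It uses Zhou's master space, which requires an iterated blow-up of the stack of curves, a properness theorem and an analysis of fixed loci. It then needs a pushforward formula for inflated projective bundles and a long combinatorial reduction.

Stephens [St] recently constructed a good moduli space and Θ-stratifications for the stack of semistable quasimaps to $\mathbb P^N$, and deduced an abstract wall-crossing formula. The explicit formula and other targets are left there to future work.

**What is new.** We prove the explicit formula for all targets without any of this machinery. Let $D$ be the divisor of rational tails on the stack of semistable quasimaps. There are three steps.

1. For $m\gg0$, twisting by $\mathcal O(mD)$ computes one chamber and twisting by $\mathcal O(-mD)$ computes the other. A Taylor expansion reduces this to Serre vanishing for graded modules (§4).
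2. The monomial filtration of $\mathcal O(mD)$ shows that changing $m$ translates the insertion (§5).
3. The net translation is the Laurent polynomial part of $(1-q)I$ (§6).

The principle that large twists see only the semistable locus is familiar from [Te, HL]. The local model in §4 is the extended Rees algebra picture of a weighted blow-up, as in [Wl]. In genus zero, weighted blow-ups appear at these walls in [MM]. The semistable stack appears in [Z, St].

**A correction.** When the target is a variety, our Theorem is [ZZ, Theorem 1.1]. When it is an orbifold, the statement printed in [ZZ] drops the terms with fractional powers of $q$, and §8 gives a counterexample to that statement. We prove the formula with those terms kept. They live on the full inertia stack, whose K-group M. Zhang has since used in [Zh].

## 2. The statement

Let a reductive group $G$ act on an affine variety $W$ with lci singularities. Let $\theta$ be a character such that $W^{ss}=W^s$ is smooth and nonempty, and put $X=[W^{ss}/G]$. As in [ZZ], we take $W/\!\!/_0G$ to be a point in the notation; the general case is noted at the end of §6.

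As in [Z, §1.2], replace $\theta$ by a multiple whose invariants are generated in degree one. This gives a map $[W/G]\to[\mathbb C^{N+1}/\mathbb C^*]$. Let $\iota$ denote composition with this map, followed by passage to the coarse curve. It turns quasimaps to $X$ into quasimaps to $\mathbb P^N$, preserving degrees and lengths of base points.

Curves are balanced twisted curves with trivialized gerbe markings. Base points avoid nodes and markings. A marking of order $r$ has an evaluation map $\mathrm{ev}$ to the inertia stack $IX$, a cotangent line $\tilde L$, and a coarse cotangent line $L=\tilde L^r$. We write $\check{\mathrm{ev}}$ for $\mathrm{ev}$ followed by the involution of $IX$, and $\underline{\mathrm{ev}}$ for evaluation in the rigidification $\bar IX$.

We write $K_\circ$ and $K$ for the rational Grothendieck groups of coherent sheaves and of vector bundles. They agree on $IX$ and its powers.

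Fix a wall $1/e$, with adjacent chambers $\epsilon_-<1/e<\epsilon_+$. Fix $g,n$ and a class $\beta$ of degree $d$ such that
$$2g-2+n+d/e>0. \tag{1}$$

**Insertions.** Let $\Gamma$ be the finite set of effective classes of degree $e$, and put $\mathbf I=\Gamma\times IX$. An *insertion* is a class $\mathbf t\in K(\mathbf I\times B\mathbb G_m)$. On components of order $r$, write $q^{1/r}$ for the standard character of $\mathbb G_m$. Thus $\mathbf t$ is a family $(\mathbf t_\gamma)_{\gamma\in\Gamma}$ of Laurent polynomials in $q^{1/r}$ with coefficients in $K(IX)$.

Representing a class by a complex makes its external power $\mathbf t^{\boxtimes k}$ an $S_k$-equivariant class. These power operations [At] extend to rational coefficients and satisfy
$$(\mathbf t+\mathbf t')^{\boxtimes j}=\sum_{k+\ell=j}\operatorname{Ind}_{S_k\times S_\ell}^{S_j}\big(\mathbf t^{\boxtimes k}\boxtimes\mathbf t'^{\boxtimes\ell}\big). \tag{2}$$

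Put
$$Q_k^\pm=\coprod Q^{\epsilon_\pm}_{g,n+k}(X,\beta'),$$
where the union runs over ordered decompositions $\beta=\beta'+\beta_1+\dots+\beta_k$ with $\beta_a\in\Gamma$. The triples $(\beta_a,\mathrm{ev}_{n+a},\tilde L_{n+a})$ define a map $Q_k^\pm\to(\mathbf I\times B\mathbb G_m)^k$. Let $\mathbf t^{[k]}$ be the pullback of $\mathbf t^{\boxtimes k}$. This is Givental's permutation-equivariant product [Gi]
$$\mathbf t^{[k]}=\prod_{a=1}^k\mathrm{ev}_{n+a}^*\mathbf t_{\beta_a}(L_{n+a}),\qquad L^{1/r}=\tilde L .$$

For quasimaps to $\mathbb P^N$, let $c$ contract the rational tails of degree $e$ to base points. Let $b_k$ replace the last $k$ markings by base points of length $e$. Evaluating at the first $n$ markings, define
$$p_k=(b_k\circ c\circ\iota)\times\underline{\mathrm{ev}}:\ [Q_k^\pm/S_n\times S_k]\longrightarrow B=\big[\big(Q^{\epsilon_-}_{g,n}(\mathbb P^N,d)\times(\bar IX)^n\big)/S_n\big].$$

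**The $I$-function.** Let $\mathbb C^*$ act on $\mathbb P^1$ with $T_\infty\mathbb P^1=q$, and hence on the graph space $QG^{0+}_{0,1}(X,\gamma)$. Let $F$ be the fixed locus where the marking $\star$ is at $\infty$ and the whole degree is a base point at $0$. Let $N^{\rm vir}$ be its virtual normal bundle. Put
$$I_\gamma(q)=(1-q^{-1})\sum_{a=0}^{r-1}q^{a/r}\,\check{\mathrm{ev}}_*\frac{\tilde L_\star^{\,a}\cdot\mathcal O_F^{\rm vir}}{\lambda_{-1}(N^{{\rm vir},\vee})},\qquad \mu_\gamma=[(1-q)I_\gamma]_+ . \tag{3}$$
Here $\tilde L_\star$ has its natural equivariant structure, so $\tilde L_\star^r=q^{-1}$. For a rational function $f$ of $q^{1/r}$, we write $[f]_+$ for the unique Laurent polynomial such that $f-[f]_+$ is regular at $0$ and vanishes at $\infty$. The $\mu_\gamma$ form an insertion $\mu$.

The $I$-function of [ZZ], pulled back to $IX$, is the term $a=0$ of (3). If $X$ is a variety, there is no other term.

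**Theorem.** *In $K_\circ(B)$,*
$$p_{0*}\mathcal O^{\rm vir}_{Q_0^-}-p_{0*}\mathcal O^{\rm vir}_{Q_0^+}=\sum_{k\ge1}p_{k*}\big(\mu^{[k]}\cdot\mathcal O^{\rm vir}_{Q_k^+}\big).$$
*The same holds for twisted virtual structure sheaves with level structure, as made precise in §7.*

## 3. The semistable stack

We use four standard results.

**(S1)** [CCK, Theorem 2.7 and §2.4] The stacks of ε-stable quasimaps of fixed degree, including $\epsilon=0+$, are proper and Deligne–Mumford (DM). The complex $(R\pi_*u^*\mathbb T_{[W/G]})^\vee$ is a perfect obstruction theory relative to the stack of twisted curves.

**(S2)** [Qu, §2] A DM morphism of finite type algebraic stacks with a perfect obstruction theory has a virtual pullback on $K_\circ$. It commutes with proper DM pushforward, flat pullback and tensoring by vector bundles, and it is functorial for compatible obstruction theories. By definition, $\mathcal O^{\rm vir}$ is the virtual pullback of the structure sheaf of the stack of curves.

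**(S3)** (Splitting; [AGV, §5], [Lee].) Base change along the gluing of two markings turns the stack of quasimaps into a fibre product over $IX$, via $\mathrm{ev}$ and $\check{\mathrm{ev}}$. Its virtual structure sheaf is $\Delta^!(\mathcal O^{\rm vir}\boxtimes\mathcal O^{\rm vir})$, where $\Delta$ is the diagonal of $IX$. This is the functoriality in (S2) applied to the normalization sequence. It does not involve stability, and it holds equivariantly for several nodes at once.

**(S4)** [KS, §5] Let $Z$ be a finite type DM stack with a $\mathbb C^*$-equivariant perfect obstruction theory and fixed locus $i:F\to Z$. Suppose that $N^{\rm vir}$ has a global two-term resolution. Then, after passing to a finite cover of $\mathbb C^*$ if necessary,
$$\mathcal O_Z^{\rm vir}=i_*\big(\mathcal O_F^{\rm vir}/\lambda_{-1}(N^{{\rm vir},\vee})\big)\quad\text{in }K_\circ^{\mathbb C^*}(Z)\otimes_{\mathbb Q[q^{\pm1}]}\mathbb Q(q).$$
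We use this only to recognize the $I$-function.

Call a quasimap *semistable* if $\omega_{\log}\otimes u^*L_\theta^{\epsilon_+}$ is positive and every base point has length at most $e$. We consider numerical data of two kinds:

- the *main case*, where (1) holds; this includes every $Q_k^\pm$;
- the *tail case* $(g,n,d)=(0,1,e)$.

In both cases $\omega_{\log}^e\otimes u^*L_\theta$ has nonnegative degree on every component. The degree is zero exactly on the rational components of degree $e$ with one special point. We call these *wall tails*. In the tail case the total degree is zero, so the curve is a single wall tail.

Let $Q^0$ be the algebraic stack of semistable quasimaps. The two chambers are open in it:
$$Q^-=\{\text{no wall tail}\},\qquad Q^+=\{\text{no base point of length }e\}.$$
Write $P^0,P^\pm$ for the same stacks with target $\mathbb P^N$. Then $Q^\pm=\iota^{-1}(P^\pm)$.

**Lemma 1.** *The morphism $\iota:Q^0\to P^0$ is proper and DM.*

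*Proof.* Let $V\subset Q^{0+}_{g,n+n'}(\mathbb P^N,d)$ be the open substack where forgetting the last $n'$ markings, without stabilizing, leaves a semistable quasimap. The map $V\to P^0$ is smooth, and it is surjective for large $n'$. The stack $V\times_{P^0}Q^0$ is the preimage of $V$ in the open and closed part of $Q^{0+}_{g,n+n'}(X,\beta)$ where the new markings are untwisted. Apply (S1). ∎

The same cover shows that $Q^0$ has finite type and that its obstruction theory is perfect. So $Q^0$ carries a class $\mathcal O^{\rm vir}$, which restricts to those of $Q^\pm$.

**The line bundle $H$.** In the main case, let $\mathfrak M$ be the stack of twisted curves with a degree assigned to each component, subject to the positivity condition above. We bound the isotropy orders by those of $X$. This stack is étale over the stack of twisted curves, hence smooth [Co, Ol].

Near a curve with $\nu$ wall tails, the smoothing parameters $x_1,\dots,x_\nu$ of their nodes are part of a coordinate system. Nearby curves have no other wall tails, since a wall tail cannot break. If the $i$-th node has order $r_i$, the coarse node has smoothing parameter $x_i^{r_i}$. Put
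$$D=\{x_1^{r_1}\cdots x_\nu^{r_\nu}=0\},\qquad H=\mathcal O(-D).$$
On $Q^0$, the bundle $H$ is pulled back from $P^0$, and it is canonically trivial on $Q^-$. In the tail case put $H=L_\star$.

**Contraction.** In the main case, the usual construction of $c$ [To, CK1] gives a morphism $c:P^0\to P^-$; see also [St, §3.2]. We recall it.

The wall tails form a Cartier divisor $\mathcal E$ on the universal curve over the untwisted part of $\mathfrak M$. So every family $(C',L',u')$ in $P^0$ carries a line bundle $\mathcal O(\mathcal E)$ with a section $s$. Powers of $\omega_{\log}^e\otimes L'$ define a contraction $\rho:C'\to C$ of the wall tails. The image $(C,L,u)$ under $c$ is determined by
$$\rho^*L=L'(e\mathcal E),\qquad\rho^*u=s^eu'.$$
Thus $p_k$ and $\mathbf t^{[k]}$ are also defined on the semistable stacks $Q_k^0$.

## 4. Serre vanishing

Let $\delta_1,\dots,\delta_\nu$ be the standard basis of $\mathbb Z^\nu$, and let $A$ be a finitely generated $\mathbb C$-algebra. A *chart* over $A$ is a stack $[\operatorname{Spec}R/\mathbb G_m^\nu]$ such that:

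- $R$ is a $\mathbb Z^\nu$-graded quotient of a polynomial ring $A[t_i,y_{i\alpha}]$ in finitely many variables;
- $\deg t_i=-\delta_i$, and $\deg y_{i\alpha}$ is a positive multiple of $\delta_i$;
- $A\to R_0$ is surjective.

Its *minus locus* is where all $t_i\ne0$. Its *plus locus* is where for each $i$ some $y_{i\alpha}\ne0$. Its line bundle $H$ shifts degrees by $(1,\dots,1)$, so $t_1\cdots t_\nu$ is a section of $H^{-1}$. Charts are stable under products and base change.

**Lemma 2.** *Étale locally on its target, $c:P^0\to P^-$ is a chart, with loci $P^\pm$ and line bundle $H$. In the tail case the same holds for $\mathrm{ev}:P^0\to\mathbb P^N$.*

*Proof.* **The tail case.** Work over the affine open set where $u_0(\star)\ne0$. A trivialization of $L_\star$ determines a coordinate $z$ on $C\setminus\star$ up to translation. The quasimap is then given uniquely by polynomials
$$u_j=h_jz^e+\sum_{w=1}^ey_{jw}z^{e-w},\qquad h_0=1,$$
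where $(h_j)$ is its value at $\star$. Exactly one translation makes $y_{01}=0$. Each $y_{jw}$ is then a section of $L_\star^w$, and there is a base point of length $e$ exactly when all $y_{jw}$ vanish. This is a chart with $\nu=1$ and $t_1=0$.

**The main case: coordinates.** Take a point of $P^-$, and let $o_1,\dots,o_\nu$ be its base points of length $e$. Let $(C,L,u)$ be the universal family over an étale neighbourhood $S=\operatorname{Spec}A$, which we shrink freely in the étale topology.

After a linear change of coordinates, $u_0$ vanishes to order exactly $e$ at each $o_i$. Its zero scheme then has disjoint open and closed parts $\Sigma_i\ni o_i$, each finite and flat of degree $e$ over $S$. Base points of length $e$ form a closed subset of $C$, so we may assume that they all lie in $\bigcup\Sigma_i$.

Choose a relative étale coordinate $z$ near $o_i$, and translate it to have trace zero on $\Sigma_i$. Let $\phi$ be its characteristic polynomial on $\Sigma_i$. By Cayley–Hamilton, $\phi(z)$ is a multiple of $u_0$. The factor is a unit at $o_i$, where both vanish to order $e$.

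Hence there is an affine neighbourhood $U$ of $\Sigma_i$ in the smooth unmarked locus, containing no other zeros of $u_0$, on which $L$ is trivialized so that $u_0=\phi(z)$. We may assume that $\{z=0\}\subset U$ is a section over $S$. Taylor expansion gives
$$u_j=h_jz^e+\sum_{w=1}^ea_{jw}z^{e-w},\qquad h_j\in\mathcal O(U),\quad a_{jw}\in A,\quad h_0=1,\quad a_{01}=0.$$
Put
$$\mathcal R_i=\Big[\operatorname{Spec}\frac{A[t,y_{jw}]}{(t^wy_{jw}-a_{jw},\ y_{01})}\Big/\mathbb G_m\Big],\qquad\deg t=-1,\quad\deg y_{jw}=w.$$
This is a chart. We claim that
$$P^0\times_{P^-}S=\mathcal R_1\times_S\dots\times_S\mathcal R_\nu.$$
The modifications below take place over the disjoint sets $\Sigma_i$, so we treat one $i$ at a time. We work locally on a test scheme $S'=\operatorname{Spec}A'$ of finite type over $S$, and write $U$ also for its base change.

**From $(t,y)$ to a quasimap.** Replace $U$ by
$$U'=\{z\eta=t\xi\}\subset U\times\mathbb P^1_{[\xi:\eta]},$$
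and put
$$u'_j=h_j\xi^e+\sum_{w=1}^ey_{jw}\xi^{e-w}\eta^w. \tag{4}$$
The section $s=z/\xi=t/\eta$ of $\mathcal O(-1)$ satisfies $s^eu'_j=u_j$. So (4) glues to the given quasimap away from $\{z=t=0\}$.

Where $t=0$ we have added one wall tail. Its node has equation $z\cdot(\eta/\xi)=t$, so $t$ defines the corresponding branch of $D$ and $s$ defines $\mathcal E$. Since $u'_0$ is a form of degree $e$ that is monic in $\xi$, the new quasimap is semistable. It contracts to $(C,L,u)$.

**From a quasimap to $(t,y)$.** Let $(C',L',u')$ contract to $(C,L,u)$, and put $U'=\rho^{-1}(U)$. A fibre of $U'$ contains at most one wall tail. If it contains one, then $\phi$ has an $e$-fold root, so $\phi=z^e$ and the tail lies over $z=0$.

The corresponding branch of $D$ gives a line bundle on $S'$ with a section $t$. Trivialize this line bundle, and put $M=\mathcal O(-\mathcal E)|_{U'}$. Then $L'=M^e$ on $U'$. Also $t=s\eta$, where $\eta\in\Gamma(M)$ cuts out the rest of a fibre containing a tail.

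We claim that there are $\xi\in\Gamma(M)$ and $\zeta\in A'$ with $z-\zeta=s\xi$, and that for any such pair and any $\ell\ge1$ the sequence
$$0\to\eta\,A'[\xi,\eta]_{\ell-1}\longrightarrow\Gamma(U',M^\ell)\oplus A'[z]_{<\ell}\longrightarrow\mathcal O(U)\to0 \tag{5}$$
is exact. Its first term is the free module of binary forms of degree $\ell$ divisible by $\eta$. The maps are
$$\psi\mapsto\big(\psi(\xi,\eta),\ \psi(z-\zeta,t)\big),\qquad(v,f)\mapsto s^\ell v-f(z).$$

Since $M$ has degree one on the tails, $R^1\rho_*M^\ell$ vanishes after every base change. So the terms of (5) are $A'$-flat and commute with base change, and exactness can be checked on geometric fibres.

- If $t\ne0$, then $s$ is invertible, and $\psi\mapsto\psi(z-\zeta,t)$ is a bijection onto the polynomials of degree less than $\ell$. So (5) is exact.
- If $t=0$, the image of $s^\ell$ is the ideal $(z^\ell)$, which is complementary to those polynomials. The kernel of $s^\ell$ consists of the sections on the tail that vanish at the node.

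For $\ell=1$ this kernel is spanned by $\eta$, and (5) does not involve $\xi$ or $\zeta$. So (5) is exact for $\ell=1$. It follows that $(\xi,\zeta)$ exists and is unique up to
$$(\xi,\zeta)\mapsto(\xi+a\eta,\ \zeta-at),\qquad a\in A'. \tag{6}$$
In a fibre with $t=0$ we have $\zeta=0$, so $\xi=z/s$ has no zero on $\{\eta=0\}$. Thus $\xi,\eta$ are homogeneous coordinates on the tail, which proves (5) for all $\ell$. Moreover $[\xi:\eta]$ maps $U'$ isomorphically onto $\{(z-\zeta)\eta=t\xi\}$, because it does so on every fibre and $U'$ is flat.

Now take $\ell=e$. The function $s^e(u_0'-\xi^e)=\phi(z)-(z-\zeta)^e$ is a polynomial of degree less than $e$. By (5), we can write uniquely
$$u'_0=\xi^e+y_{01}\xi^{e-1}\eta+\cdots,\qquad\text{and}\qquad ty_{01}=e\zeta .$$
The change (6) replaces $y_{01}$ by $y_{01}-ea$. So exactly one choice of $(\xi,\zeta)$ has $y_{01}=0$, and then $\zeta=0$. Applying (5) to $u'_j-h_j\xi^e$ gives unique $y_{jw}\in A'$ satisfying (4) and $t^wy_{jw}=a_{jw}$.

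A change of trivialization multiplies $t$ and $\eta$ by a unit $\lambda$, and $y_{jw}$ by $\lambda^{-w}$. We have therefore defined a point of $\mathcal R_i$. By uniqueness, the two constructions are mutually inverse.

**The loci.** We have seen that $D=\{\prod t_i=0\}$, which identifies $P^-$ and $H$. A base point of length $e$ on $U'$ is an $e$-fold root of $u'_0$, so it lies at $\xi=0$. By (4), there is one exactly when all $y_{jw}$ vanish. This identifies $P^+$. ∎

**Proposition 3.** *Let $f:Q^0\to Y$ be a morphism to a separated DM stack of finite type. Suppose that $c\circ\iota$ (in the tail case, $\mathrm{ev}\circ\iota$) factors through $f$. Put $f^\pm=f|_{Q^\pm}$. For every coherent sheaf $\mathcal F$, the complex $Rf_*\mathcal F$ is bounded with coherent cohomology. For $m\gg0$, restriction gives isomorphisms*
$$Rf_*(\mathcal F\otimes H^{\pm m})\xrightarrow{\ \sim\ }Rf^\pm_*\big((\mathcal F\otimes H^{\pm m})|_{Q^\pm}\big).$$

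*Proof.* By Lemma 1, $Q^0$ is proper and DM over the base change of $P^0$ to $Y$. Both $Q^\pm$ and $H$ are pulled back from there. Pushing forward and using Lemma 2, we may assume that $f$ is a chart over $A$.

Then $\mathcal F$ is a finitely generated graded module $M$, and $Rf_*(\mathcal F\otimes H^m)=M_{(m,\dots,m)}$. This is finitely generated over $R_0$, hence over $A$.

Regard $M$ as a module over $A[t_i,y_{i\alpha}]$. The cone of the restriction map is a graded piece of $M\otimes\check C$, where $\check C$ is an augmented Čech complex of flat modules. Resolve $M$ by graded free modules of finite rank. Since $\check C$ is bounded, only finitely many terms of the resolution matter. So we may assume that $M$ is a shift of the polynomial ring. By the Künneth formula we may also assume that $\nu=1$.

For the plus locus, the cohomology of $\check C$ is spanned by the monomials in which every $y_\alpha$ has negative exponent and $t$ has nonnegative exponent. These have degree at most $0$. For the minus locus, it is spanned by the monomials in which $t$ has negative exponent and every $y_\alpha$ has nonnegative exponent. These have positive degree. In both cases the relevant graded piece vanishes for $m\gg0$. ∎

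Every pushforward below is along a composite of proper DM morphisms and morphisms that are locally charts. So it is defined on $K_\circ$ and satisfies the projection and Künneth formulas.

For $\bullet\in\{-,0,+\}$, an integer $m$ and an insertion $\mathbf t$, define the finite sum
$$\Phi^\bullet_m(\mathbf t)=\sum_{k\ge0}p_{k*}\big(\mathbf t^{[k]}\cdot H^m\cdot\mathcal O^{\rm vir}_{Q_k^\bullet}\big)\in K_\circ(B).$$
The Theorem says that $\Phi_0^-(0)=\Phi_0^+(\mu)$.

**Corollary 4.** *There is an $m_0$ such that $\Phi^0_{\pm m}(\mathbf t)=\Phi^\pm_{\pm m}(\mathbf t)$ for all $m\ge m_0$ and all $\mathbf t$.*

*Proof.* Let $Y_k$ parametrize a point of
$$Q^{\epsilon_-}_{g,n+k}(\mathbb P^N,d-ke)\times(\bar IX)^n\times\mathbf I^k$$
together with a root of each $L_{n+a}$, of the order given by the $a$-th point of $\mathbf I$. Then $Y_k$ is a proper DM stack. The map $p_k$ factors equivariantly through it, and every $\mathbf t^{[k]}$ is pulled back from it.

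Write $\mathcal O^{\rm vir}_{Q_k^0}$ as a finite combination of equivariant coherent sheaves, and apply Proposition 3 to $Q^0_k\to Y_k$. The restriction maps are equivariant, and the bound on $m$ does not involve $\mathbf t$. Conclude by the projection formula. ∎

## 5. Changing the twist

For $\bullet\in\{0,+\}$, let $T^\bullet$ be the disjoint union over $\gamma\in\Gamma$ of the stacks $Q^\bullet$ in the tail case. Evaluation and the class $\gamma$ give a map $\check{\mathrm{ev}}:T^\bullet\to\mathbf I$. Define the formal series
$$\tau^\bullet=\sum_{j\in\mathbb Z}q^{j/r}\,\check{\mathrm{ev}}_*\big(\tilde L_\star^{\,j}\cdot\mathcal O^{\rm vir}_{T^\bullet}\big).$$
Let $\tau^\bullet_{[m,m')}$ be its part with exponents in $[m,m')$.

**Proposition 5.** *For $\bullet\in\{0,+\}$ and integers $m\le m'$,*
$$\Phi^\bullet_m(\mathbf t)=\Phi^\bullet_{m'}\big(\mathbf t+\tau^\bullet_{[m,m')}\big).$$

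*Proof.* **A filtration on $\mathfrak M$.** Locally, $H^m$ is the fractional ideal generated by the monomials $\prod x_i^{j_i}$ with all $j_i\ge r_im$. To such a monomial attach the set
$$J=\{i:j_i<r_im'\}.$$
Filter $H^m$ by the submodules generated by the monomials with $|J|\le\ell$. Filter each successive quotient by lower bounds on $\sum_{i\in J}j_i$. These finite filtrations are unchanged when the $x_i$ are permuted or multiplied by units, so they are global.

The associated graded sheaf locally has one summand for each set $J$ and each choice of exponents $r_im\le j_i<r_im'$, $i\in J$. That summand is the line bundle on $\{x_i=0,\ i\in J\}$ generated by
$$\prod_{i\in J}x_i^{j_i}\prod_{i\notin J}x_i^{r_im'}. \tag{7}$$

Let $\mathrm{gl}_\ell$ be the morphism to $\mathfrak M$ that glues $\ell$ wall tails to $\ell$ extra markings of a *main curve*, with its source divided by $S_\ell$. This source is a finite gerbe over the stack of curves with a chosen set of $\ell$ wall tails: the gerbe records the trivializations at the nodes. Pullback to this gerbe followed by pushforward is the identity.

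The conormal line of the $a$-th chosen branch is $\tilde L_a\otimes\tilde L_{\star,a}$, the product of the two cotangent lines at the node. The second factor of (7) generates the bundle $H^{m'}$ of the main curve. Hence
$$[H^m]=\sum_{\ell\ge0}\mathrm{gl}_{\ell*}\Big[H^{m'}\otimes\bigotimes_{a=1}^\ell\ \bigoplus_{r_am\le j<r_am'}\big(\tilde L_a\otimes\tilde L_{\star,a}\big)^j\Big], \tag{8}$$
equivariantly for permutations of the original markings.

**Pushing forward along the tails.** Apply the virtual pullback along $Q_k^\bullet\to\mathfrak M$ to (8). The conditions defining $Q^0$ and $Q^+$ can be checked component by component. So by (S3), the source of $\mathrm{gl}_\ell$ pulls back to
$$\big[\big(Q^\bullet_{k+\ell}\times_{\mathbf I^\ell}(T^\bullet)^\ell\big)/S_\ell\big],$$
with virtual structure sheaf $\Delta^!\big(\mathcal O^{\rm vir}\boxtimes(\mathcal O^{\rm vir}_{T^\bullet})^{\boxtimes\ell}\big)$.

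The divisor $\mathcal E$ restricts on the main curve to its own wall tails plus the $\ell$ extra markings. So gluing and then contracting replaces those markings by base points of length $e$. That is, $p_k\circ\mathrm{gl}_\ell=p_{k+\ell}\circ\mathrm{pr}_1$.

The class $\Delta^!(\mathcal F\boxtimes\mathcal G)$ is the alternating sum of the Tor sheaves over the smooth stack $\mathbf I^\ell$. The Künneth formula therefore gives
$$\mathrm{pr}_{1*}\Delta^!(\mathcal F\boxtimes\mathcal G)=\mathcal F\cdot\mathrm{ev}^*\check{\mathrm{ev}}_*\mathcal G .$$
Record each $\tilde L_a$ by a copy of $B\mathbb G_m$. The product over $a$ in (8), multiplied by $(\mathcal O_{T^\bullet}^{\rm vir})^{\boxtimes\ell}$, is then the $\ell$-th external power of
$$\sum_{rm\le j<rm'}q^{j/r}\tilde L_\star^{\,j}\,\mathcal O^{\rm vir}_{T^\bullet}\in K_\circ(T^\bullet\times B\mathbb G_m).$$
External powers commute with pushforward, again by Künneth. So pushing forward along $\mathrm{pr}_1$ leaves $(\tau^\bullet_{[m,m')})^{\boxtimes\ell}$ at the extra markings.

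Thus $\Phi^\bullet_m(\mathbf t)$ is the sum over $k$ and $\ell$ of the pushforwards from $[Q^\bullet_{k+\ell}/S_n\times S_k\times S_\ell]$ of $H^{m'}\cdot\mathcal O^{\rm vir}$, multiplied by the pullback of $\mathbf t^{\boxtimes k}\boxtimes(\tau^\bullet_{[m,m')})^{\boxtimes\ell}$. Now apply (2). ∎

## 6. The $I$-function and the proof of the Theorem

**Proposition 6.** $\ \tau^0=\mu+\tau^+_{[0,\infty)}$.

*Proof.* By the definition of $[\,\cdot\,]_+$, it suffices to prove three statements.

**(a) The difference $\tau^0-\tau^+_{[0,\infty)}$ is a Laurent polynomial.** Apply Proposition 3 to $\check{\mathrm{ev}}$ and the classes $\tilde L_\star^a\mathcal O^{\rm vir}$ for $0\le a<r$. In the tail case $Q^-$ is empty. So the coefficients of $\tau^0$ vanish for $j\ll0$, and they equal those of $\tau^+$ for $j\gg0$.

**(b) The series $\tau^+_{[0,\infty)}$ is a rational function that is regular at $0$ and vanishes at $\infty$.** On any reduced closed substack of the DM stack $T^+$, some power $\tilde L_\star^\kappa$ is generically trivial. So $1-\tilde L_\star^\kappa$ sends the classes supported there to classes with smaller support. By noetherian induction, there is a relation
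$$\sum_{i=0}^{b}\alpha_i\tilde L_\star^{\,i}\cdot\mathcal O^{\rm vir}_{T^+}=0,\qquad\alpha_i\in\mathbb Z,\quad\alpha_0\alpha_b\ne0 .$$
This gives a linear recurrence for the coefficients of $\tau^+$. With $x=q^{1/r}$, it shows that $\big(\sum_i\alpha_ix^{b-i}\big)\tau^+_{[0,\infty)}$ is a polynomial in $x$ of degree less than $b$.

**(c) The series $\tau^0_\gamma$ is the expansion of $(1-q)I_\gamma$ at $q=0$.** Let $Z$ be the locus in the graph space where the curve is irreducible and $\star$ is at $\infty$. Its fixed locus is $F$. Near $Z$, the graph space differs from $Z$ only by the motion of the marking. So the virtual normal bundle of $F$ in $Z$ is $N^{\rm vir}-T_\infty\mathbb P^1$, and (S4) gives
$$\mathcal O_Z^{\rm vir}=(1-q^{-1})\,i_*\frac{\mathcal O_F^{\rm vir}}{\lambda_{-1}(N^{{\rm vir},\vee})}. \tag{9}$$

A parametrization with $\star=\infty$, taken up to scaling, is just a choice of the point $0$. So the forgetful map $h:[Z/\mathbb C^*]\to T^0_\gamma$ is the coarse universal curve with its marking removed. We have $h^*\mathcal O^{\rm vir}=\mathcal O^{\rm vir}_Z$ and $h^*L_\star=q^{-1}$.

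The stack $[Z/\mathbb C^*]$ is proper over its analogue for $\mathbb P^N$, which is locally the tail chart of Lemma 2 without the relation $y_{01}=0$. By the proof of Proposition 3, the equivariant pushforward
$$\chi(\mathcal F)=\sum_{i\in\mathbb Z}q^i\,(\check{\mathrm{ev}}\circ h)_*(q^{-i}\mathcal F)$$
is defined on all of $K_\circ^{\mathbb C^*}(Z)$ and takes values in $K(IX)(\!(q)\!)$. It is $\mathbb Q[q^{\pm1}]$-linear, so it extends over $\mathbb Q(q)$. The same holds for a finite cover of $\mathbb C^*$, which only rescales the weights.

Applying $\chi$ to (9) multiplied by $\tilde L_\star^a$, we find that the expansion of $I_\gamma$ is
$$\sum_{a=0}^{r-1}q^{a/r}\chi\big(\tilde L_\star^a\mathcal O_Z^{\rm vir}\big)=\sum_{j\in\mathbb Z}q^{j/r}\,\check{\mathrm{ev}}_*\big(\tilde L_\star^{\,j}\cdot\mathcal O^{\rm vir}_{T^0_\gamma}\otimes h_*\mathcal O\big).$$
The order of pole at $\star$ filters $h_*\mathcal O$, with quotients $L_\star^{-i}$ for $i\ge0$. For each $j$, only finitely many $i$ contribute, by Proposition 3. So the right side equals $(1+q+q^2+\cdots)\,\tau^0_\gamma$. ∎

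**Proof of the Theorem.** Choose $m\ge m_0$ so large that all exponents of $\mu$ lie in $[-m,m)$. Then
$$\begin{aligned}
\Phi^-_0(0)&=\Phi^-_{-m}(0)&&(H\text{ is trivial on }Q^-)\\
&=\Phi^0_{-m}(0)&&\text{(Corollary 4)}\\
&=\Phi^0_m\big(\tau^0_{[-m,m)}\big)&&\text{(Proposition 5)}\\
&=\Phi^+_m\big(\tau^0_{[-m,m)}\big)&&\text{(Corollary 4)}\\
&=\Phi^+_m\big(\mu+\tau^+_{[0,m)}\big)&&\text{(Proposition 6)}\\
&=\Phi^+_0(\mu)&&\text{(Proposition 5).}\qquad\blacksquare
\end{aligned}$$

If $W/\!\!/_0G$ is not a point, replace each stack of quasimaps to $\mathbb P^N$ by its product with $W/\!\!/_0G$, and form the products defining $B$ and $Y_k$ over $W/\!\!/_0G$. Properness in (S1) holds over this base, and the proof is unchanged.

## 7. Twistings and level structure

For $E\in K_G(W)$, put $V_E=R\pi_*u^*E$. On the tail stacks and the graph space, use instead
$$V_E=R\pi_*\big(u^*E(-\star)\big).$$
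For a variety $X$, this accounts for the factor $\overline T^{-1}$ in the twisted $I$-function of [ZZ, §2.4]. For an orbifold, it replaces that factor.

First consider twisting classes of the form
$$\mathcal T=\det(V_{E_0})^{-l}\prod_{i\ge1}\operatorname{Sym}_{\lambda_i}\big(V_{E_i}^{\pm}\big),\qquad\operatorname{Sym}_\lambda V=\sum_{j\ge0}\lambda^j\operatorname{Sym}^jV. \tag{10}$$
Here $V^+=V$ and $V^-=V^\vee$, and the $\lambda_i$ are finitely many formal variables. Replace $\mathcal O^{\rm vir}$ by $\mathcal T\cdot\mathcal O^{\rm vir}$ everywhere, including in (3).

The $S_k$-structure on $\mu^{[k]}$ is left implicit in [ZZ], so we specify it. Monomials in the $\lambda_i$ are treated as line bundles. Determinants obey their usual sign rule: transposing two tails on which $V_{E_0}$ has ranks $a$ and $b$ contributes $(-1)^{lab}$. By Riemann–Roch this rank is a locally constant function on $\mathbf I$. So the rule makes sense for all insertions, and (2) still holds.

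*Proof of the twisted Theorem.* Work modulo a power of the ideal $(\lambda_i)$. Corollary 4 and Proposition 6 hold with the same proofs. For Proposition 5, consider the sequence on the glued curve
$$0\to\bigoplus_{a=1}^\ell\mathcal O_{\mathrm{tail}_a}(-\star)\to\mathcal O_C\to\mathcal O_{\rm main}\to0 .$$
It shows that $V_E$ is, equivariantly, the sum of the classes $V_E$ of the main curve and of the tails. Both $\operatorname{Sym}_\lambda$ and $\det$ take direct sums to tensor products, compatibly with permutations under the conventions above. Hence
$$\mathrm{gl}_\ell^*\mathcal T=\mathcal T\boxtimes\mathcal T^{\boxtimes\ell}.$$
So the proof of Proposition 5 applies, and the final chain of equalities follows. ∎

The general twisting class of [ZZ] has the form
$$\det(V_{E_0})^{-l}\exp\Big(\sum_{m\ne0}c_m\Psi^m(V_{E^{(m)}})\Big),$$
with formal parameters $c_m$ and $\Psi^{-m}V=\Psi^mV^\vee$. It is a specialization of (10), because $\operatorname{Sym}_\lambda V=\exp\sum_{j>0}\lambda^j\Psi^j(V)/j$.

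Explicitly, for each $m$ use arbitrarily many variables $\lambda_{m,i}$ with the class $V_{E^{(m)}}$, dualized if $m<0$. Both sides of the identity just proved are symmetric in these variables, so they are series in their algebraically independent power sums. Now substitute
$$\sum_i\lambda_{m,i}^{\,j}\longmapsto\begin{cases}|m|\,c_m&\text{if }j=|m|,\\0&\text{otherwise.}\end{cases}$$
This proves the Theorem for every such twisting, where the equivariant product $\mu^{[k]}$ is formed before the substitution.

## 8. The fractional powers are necessary

Let $G=\mathbb C^*$ act on $W=\{xw=y^3\}\subset\mathbb C^3$ with weights $(1,1,2)$ on $(x,y,w)$, and let $\theta$ have weight $2$. Then $X\subset\mathbb P(1,1,2)$ is a smooth curve with one orbifold point $o=B\mu_2$, near which it is $[\mathbb A^1_y/\mu_2]$. Let $\sigma$ be the sign character.

Take $g=0$, $n=2$, $e=1$ and $\beta(\mathcal O(1))=1/2$, so that $d=1$. Restrict to the locus where the first marking is twisted and the second is not, and push forward to $X$ by the second evaluation map. Trivializations of the markings do not affect these pushforwards, so we omit them. Since $\deg\mathcal O_X(1)=3/2$, there are no maps of class $\beta$. Thus $Q_0^+$ and $T^+$ are empty.

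**The left side.** A quasimap in $Q_0^-$ has domain $\mathbb P(1,2)$. In suitable coordinates $\xi,\eta$ of weights $1,2$, it is
$$(x,y,w)=(\alpha\xi,\lambda\xi,\eta),\qquad\alpha=\lambda^3=0.$$
These two equations give the obstruction theory and form a regular sequence, so $\mathcal O^{\rm vir}=\mathcal O$. Placing the second marking at $\xi=\eta=1$ identifies the stack with $[\operatorname{Spec}(\mathbb C[\lambda]/\lambda^3)/\mu_2]$, embedded in $X$ by $y=\lambda$. The left side is therefore $(2+\sigma)[\mathcal O_o]$.

**The right side.** Only $k=1$ occurs. The stack $Q_1^+=B\mu_2$ consists of constant maps to $o$ with the first and third markings twisted, and it is unobstructed. The line $L_3$ is trivial, and the twisted sector of $\bar IX$ is a point.

So every insertion from $K(\bar IX)[q^{\pm1}]$, in particular that of [ZZ], gives a multiple of $[\mathcal O_o]$. The functional $\chi(X,\mathcal O(1)\otimes-)$ vanishes on such a class, but equals $1$ on the left side. Hence the printed formula fails in this example.

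On the other hand, $\lambda$ is the derivative of $y$ at the twisted marking, so it is a section of $\sigma\otimes\tilde L_\star$. Proposition 6 gives
$$\mu=\tau^0=1+\sigma q^{1/2}+q,$$
and the middle term supplies the missing $\sigma[\mathcal O_o]$.

The terms are lost in [ZZ, §5.4]. There the map from a fibre product over $(IX)^k$ to the fibre product over $(\bar IX)^k$ is treated as a gerbe, whereas it is a finite étale cover.
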